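# A short self-contained proof of the De Giorgi–Federer structure theorem on Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koltai and Völkner proved the structure theorems of De Giorgi and Federer on an arbitrary Riemannian manifold by transferring the Euclidean theorems through charts. We prove the same statements directly, without assuming the Euclidean case. One elementary inequality for translations replaces the isoperimetric inequalities and BV compactness. One test function identifies the perimeter with Hausdorff measure, independently of rectifiability.

## 1. The theorem

Let $(M,g)$ be a smooth connected Riemannian manifold of dimension $m\ge1$, and put $k=m-1$. We assume no completeness, orientability or curvature bound. Write $d$ for the distance and $B(x,r)$ for closed balls. The Hausdorff measure $\mathcal H^k$ is built from $\omega_k(\operatorname{diam}/2)^k$, where $\omega_k$ is the volume of the unit ball of $\mathbb R^k$. For $k=0$ we use $\omega_0=0^0=1$.

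A measurable set $E\subset M$ has *locally finite perimeter* in an open set $\Omega$ if there are a Radon measure $\mu$ on $\Omega$ and a Borel vector field $\nu$ with $|\nu|_g=1$ such that
$$\int g(\nu,X)\,d\mu=-\int_E\operatorname{div}X\,d\mathrm{vol}\tag{1}$$
for all $C^1$ vector fields $X$ compactly supported in $\Omega$. By the Riesz representation theorem, this is equivalent to the variational definition. The perimeter of $E$ in $\Omega$ is $\mu(\Omega)$. We regard $\mu$ as a Borel regular outer measure on $M$ that vanishes outside $\Omega$.

The *reduced boundary* $\partial^*E$ consists of the points $x\in\Omega$ such that $\mu(B(x,r))>0$ for all $r>0$ and, for some unit vector $n(x)\in T_xM$,
$$\lim_{r\to0}\frac1{\mu(B(x,r))}\int_{B(x,r)}g(\nu,X)\,d\mu=g(n(x),X(x))\tag{2}$$
for all smooth vector fields $X$. Let $E^{(t)}$ be the set of points at which $\mathrm{vol}(E\cap B(x,r))/\mathrm{vol}(B(x,r))\to t$ as $r\to0$. Put $\Phi_{x,r}=r^{-1}\exp_x^{-1}$, defined on a fixed normal neighbourhood of $x$.

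**Theorem.** *Let $E$ have locally finite perimeter in $\Omega$.*

*(i) The set $\partial^*E$ is $\mathcal H^k$-measurable, and $\mu=\mathcal H^k\llcorner\partial^*E$.*

*(ii) The set $\partial^*E$ is covered by countably many Lipschitz images of $\mathbb R^k$. Hence it is locally $\mathcal H^k$-rectifiable, and it is $\mathcal H^k$-rectifiable if the perimeter is finite.*

*(iii) For every $x\in\partial^*E$, as $r\to0$, the sets $\Phi_{x,r}(E)$ converge locally in measure to $\{\xi\in T_xM:g(\xi,n(x))\ge0\}$, and*
$$r^{-k}(\Phi_{x,r})_*(\mathcal H^k\llcorner\partial^*E)\overset{*}{\rightharpoonup}\mathcal H^k\llcorner n(x)^\perp .$$
*Thus $n(x)^\perp$ is the approximate tangent space of $\partial^*E$ at $x$.*

*(iv) We have $\partial^*E\subset E^{(1/2)}$ and $\mathcal H^k\big(\Omega\setminus(E^{(0)}\cup E^{(1)}\cup\partial^*E)\big)=0$. In particular, the reduced and essential boundaries agree in $\Omega$ up to an $\mathcal H^k$-null set.*

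Parts (i)–(iii) are De Giorgi's theorem and part (iv) is Federer's. They are the two main structure theorems of Koltai and Völkner [KV, Theorems 5.15 and 5.19].

### Previous results

In $\mathbb R^m$ the theorem is due to De Giorgi [DG] and Federer [F, §4.5]. The standard proofs [AFP, EG, M, S] have three stages.

1. Isoperimetric inequalities give density bounds.
2. BV compactness and the classification of sets with constant normal give the blow-up.
3. Egorov's and Whitney's theorems, or a rectifiability criterion for measures, give rectifiability. The formula in (i) is deduced from it.

Formula (i) has long been used on manifolds as a consequence of the Euclidean theory. The intrinsic pointwise statement above is that of [KV]. Their proof takes the Euclidean theorems as input. It adds a differentiation theorem for covector measures, a transformation formula for Hausdorff measures, and separate chart lemmas for reduced boundaries, tangent spaces, blow-ups and densities.

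Gatti [G] obtains De Giorgi's theorem and part of Federer's for continuous metrics, using change-of-metric formulas to connect with the Euclidean theory. For related results in metric and sub-Riemannian spaces, see [A, AGM].

### What is new

The contribution is the proof. It uses no theorem about BV functions, sets of finite perimeter or rectifiable sets. There are three simplifications, and the first two apply already in $\mathbb R^m$.

- **The blow-up is a direct estimate.** We bound the measure of the pairs of points, one in $E$ and one outside, that are in the wrong order along the normal. No subsequence is extracted and no limit set has to be classified. The same inequality for translations gives the density bounds and Federer's theorem.
- **Formula (i) is proved without rectifiability.** A test function shows that $\mu(K)\le(1+o(1))\,\omega_k(\operatorname{diam}K/2)^k$ for every small set $K$ containing a given point of $\partial^*E$. This can be inserted into the definition of $\mathcal H^k$. No area formula or Whitney extension is needed, and a crude cone condition then suffices for (ii).
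- **The chart lemmas are not needed.** The local argument works unchanged when balls are replaced by sublevel sets of a Lipschitz function comparable to the distance. It therefore treats Riemannian and coordinate balls at once, in every chart.

Several ingredients are borrowed. The differential inequality for the volume, Step 4 of Proposition 2 and the scheme of the proof of (iv) are classical. Averaging translations to get an isoperimetric bound is the device of Coulhon and Saloff-Coste [CS]. Inequality (4) is a one-sided relative of the segment inequality [CC], and one-sided directional variation is used to prove flatness in [CSV]. Comparing a measure with $\mathcal H^k$ on arbitrary small sets goes back to Federer [F, §2.10]; see also Magnani [Mg]. The proof of (ii) is a variant of Del Nin's cone argument [DN].

### Background used

Besides basic real analysis, including mollification and the extension of real-valued Lipschitz functions, we use three general facts.

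**(T1) Lebesgue points** [EG, §1.7]. Let $\mu$ be a Radon measure on an open subset of $\mathbb R^m$ and let $f\in L^1_{\rm loc}(\mu)$. For $\mu$-a.e. $x$, all balls about $x$ have positive measure, and the $\mu$-average of $|f-f(x)|$ over $\{|z-x|\le r\}$ tends to $0$ with $r$.

**(T2) Density comparison** [F, 2.10.19(3)], [S, §3]. Let $\mu$ be a Radon measure on $\Omega$, let $A\subset\Omega$ and let $t>0$. If $\limsup_{r\to0}\mu(B(x,r))/(\omega_kr^k)\ge t$ for all $x\in A$, then $t\,\mathcal H^k(A)\le\mu(A)$. This is a consequence of Vitali's covering lemma in metric spaces.

**(T3) Isodiametric inequality** [EG, §2.2]. A compact set $K\subset\mathbb R^k$ has Lebesgue measure at most $\omega_k(\operatorname{diam}K/2)^k$, and $\mathcal H^k$ is Lebesgue measure on $\mathbb R^k$.

## 2. An inequality for translations

In $\mathbb R^m$, write $|A|$ for Lebesgue measure and $B_r(x)$ for open Euclidean balls, with $B_r=B_r(0)$.

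**Lemma 1.** *Let $V\subset\mathbb R^m$ be open and convex. Suppose that the distributional gradient $Df$ of $f\in L^1_{\rm loc}(V)$ is a finite measure. Then for every $h\in\mathbb R^m$,*
$$\int_{V\cap(V-h)}\big(f(z+h)-f(z)\big)^+dz\le(h\cdot Df)^+(V).\tag{3}$$

*Proof.* For smooth $f$, integrate the inequality
$$(f(z+h)-f(z))^+\le\int_0^1(h\cdot\nabla f(z+th))^+dt$$
in $z$. In general, apply this to the mollifications $f_\varepsilon$ on a convex open set $V'\Subset V$, where $\int_{V'}(h\cdot\nabla f_\varepsilon)^+\le(h\cdot Df)^+(V)$. Let $\varepsilon\to0$, and then let $V'\uparrow V$. ∎

Suppose that $V$ is a ball of radius $r$ on which $D1_E=\sigma\mu$, with $\mu$ a positive measure and $\sigma$ an integrable vector field. For measurable sets $P\subset V\setminus E$ and $Q\subset V\cap E$, we get
$$|P|\,|Q|=\int_{\mathbb R^m}|P\cap(Q-h)|\,dh\le\omega_m(2r)^m\sup_{h\in Q-P}\int_V(h\cdot\sigma)^+d\mu.\tag{4}$$
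The equality is Fubini's theorem. For the inequality, note that $P\cap(Q-h)$ is empty unless $h\in Q-P\subset B_{2r}$. On this set $1_E(z+h)-1_E(z)=1$, so (3) bounds its measure.

## 3. The local argument

A *gauge* at $x\in\mathbb R^m$ is a Lipschitz function $\rho$, defined near $x$, with $\rho(x)=0$ and $\rho(z)\ge c|z-x|$ for some $c>0$. Its sublevel sets $W_r=\{\rho\le r\}$ are compact for small $r$.

**Proposition 2.** *Suppose that $D1_E=\sigma\mu$ near $0\in\mathbb R^m$, where $\mu$ is a Radon measure and $\sigma$ is a bounded Borel vector field. Suppose that, for some gauge at $0$ and some unit vector $e$,*
$$\mu(W_r)>0\ \text{ for }r>0,\qquad\int_{W_r}|\sigma-e|\,d\mu=o(\mu(W_r))\ \text{ as }r\to0.\tag{5}$$
*Let $H=\{z:z\cdot e>0\}$. Then the following hold, with limits taken as $r\to0$.*

*(a) $\alpha(r):=r^{-k}\int_{B_r}|\sigma-e|\,d\mu\to0$.*

*(b) $|(E\triangle H)\cap B_r|=o(r^m)$.*

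*(c) $r^{-k}\int\varphi(z/r)\,d\mu(z)\to\int_{e^\perp}\varphi\,d\mathcal H^k$ for all $\varphi\in C_c(\mathbb R^m)$. In particular, $\mu(B_r)/(\omega_kr^k)\to1$.*

*(d) For each $\varepsilon>0$, every set $K\ni0$ of sufficiently small diameter satisfies $\mu(K)\le(1+\varepsilon)\,\omega_k(\operatorname{diam}K/2)^k$.*

*Proof.* All radii below are small, and the positive constants $c,C$ do not depend on them. Choose $L$ such that $\rho$ is $L$-Lipschitz and $B_{r/L}\subset W_r\subset B_{Lr}$. If $\varphi$ is Lipschitz with compact support near $0$, then mollifying $\varphi$ gives
$$D(\varphi1_E)=\varphi\sigma\mu+1_E\nabla\varphi\,dz,\qquad\int\varphi\,\sigma\cdot e\,d\mu=-\int_E\partial_e\varphi\,dz.$$

**Step 1: proof of (a).** Put $v(r)=|E\cap W_r|$. For $0<s<t$, let
$$q=\frac{v(t)-v(s)}{t-s},\qquad\varphi=\frac1{t-s}\int_s^t1_{W_r}\,dr=\min\Big\{1,\frac{(t-\rho)^+}{t-s}\Big\}.$$
The gradient of $\varphi$ is bounded by $L/(t-s)$ and vanishes a.e. outside $W_t\setminus W_s$. By (5), $\mu(W_r)\le2\int_{W_r}\sigma\cdot e\,d\mu$. Averaging this over $r\in(s,t)$ gives
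$$0<\mu(W_s)\le\int\varphi\,d\mu\le2\int\varphi\,\sigma\cdot e\,d\mu\le2\int_E|\nabla\varphi|\,dz\le2Lq.\tag{6}$$
With $t=2s$ we obtain $0<\mu(W_s)\le2Lv(2s)/s\le Cs^k$. Hence $v>0$ and $\mu(B_r)\le\mu(W_{Lr})\le Cr^k$. Now (a) follows from (5).

**Step 2: both $E$ and its complement have positive lower density.** With the same $\varphi$, let $f=\varphi1_E$, extended by zero. By (6), $|Df|(\mathbb R^m)\le Cq$.

Choose $\ell$ with $|B_\ell|=2v(t)$. The function $f$ equals $1$ on $E\cap W_s$ and vanishes outside a set of measure $v(t)$. So, for every $y$, we have $f(y-h)=0$ for at least half of the vectors $h\in B_\ell$. Averaging (3), with $V=\mathbb R^m$, over $B_\ell$ gives
$$\frac{v(s)}2\le\frac1{|B_\ell|}\int_{B_\ell}\int\big(f(y)-f(y-h)\big)^+dy\,dh\le\ell\,|Df|(\mathbb R^m)\le Cv(t)^{1/m}q.$$
Let $t\downarrow s$ at a point where the monotone function $v$ is differentiable. We get $v\le Cv^{1/m}v'$ a.e. Since $v>0$, this says that $(v^{1/m})'\ge c$ a.e. As $v^{1/m}$ is nondecreasing, $v(r)^{1/m}\ge cr$.

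The hypotheses also hold for the complement of $E$, with $-\sigma$ and $-e$. Therefore
$$|E\cap B_r|\ge cr^m,\qquad|B_r\setminus E|\ge cr^m.\tag{7}$$

**Step 3: proof of (b).** Fix $\delta\in(0,1)$. Apply (4) in $B_r$ to
$$P=\{z\in B_r\setminus E:z\cdot e>\delta r\},\qquad Q=E\cap B_{\delta r}.$$
Every $h\in Q-P$ has $h\cdot e<0$, so $(h\cdot\sigma)^+\le2r|\sigma-e|$. Thus $|P||Q|\le Cr^{2m}\alpha(r)$, while $|Q|\ge c(\delta r)^m$ by (7). Adding the slab $\{0<z\cdot e\le\delta r\}\cap B_r$ to $P$, we find
$$r^{-m}|(H\setminus E)\cap B_r|\le C\big(\delta+\delta^{-m}\alpha(r)\big),$$
with $C$ independent of $\delta$. Passing to complements gives the same bound for $E\setminus H$. Let $r\to0$, and then let $\delta\to0$.

**Step 4: proof of (c).** For $\varphi\in C^1_c(\mathbb R^m)$, parts (a) and (b) give
$$\begin{aligned}r^{-k}\int\varphi(z/r)\,d\mu&=r^{-k}\int\varphi(z/r)\,\sigma\cdot e\,d\mu+o(1)\\&=-\int_{E/r}\partial_e\varphi\,dz+o(1)\ \longrightarrow\ -\int_H\partial_e\varphi\,dz=\int_{e^\perp}\varphi\,d\mathcal H^k.\end{aligned}$$
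Since $\mu(B_r)\le Cr^k$, uniform approximation extends this to $\varphi\in C_c(\mathbb R^m)$. The last assertion of (c) follows because the limit measure gives no mass to $\partial B_1$.

**Step 5: proof of (d).** We may assume that $K$ is compact. Let $r>\operatorname{diam}K$, so that $K\subset B_r$. Let $\pi$ be the orthogonal projection onto $e^\perp$.

Take $\psi\in C^1_c(e^\perp\cap B_r)$ with $1_{\pi K}\le\psi\le1$. Take $\eta\in C_c^1((-2r,2r))$ that rises monotonically from $0$ to $1$, equals $1$ on $[-r,r]$, and then falls monotonically to $0$. Thus $\int(-\eta')^+=1$. The function $\varphi(z)=\psi(\pi z)\eta(z\cdot e)$ satisfies $1_K\le\varphi\le1_{B_{3r}}$, so
$$\begin{aligned}\mu(K)\le\int\varphi\,d\mu&\le-\int_E\psi(\pi z)\,\eta'(z\cdot e)\,dz+(3r)^k\alpha(3r)\\&\le\int_{e^\perp}\psi\,d\mathcal H^k+(3r)^k\alpha(3r).\end{aligned}$$
The infimum of the last integral over $\psi$ is $\mathcal H^k(\pi K)$, which is at most $\omega_k(r/2)^k$ by (T3). By (a), it follows that $\mu(K)\le(1+\varepsilon)\omega_k(r/2)^k$ for $r$ below a threshold independent of $K$. Let $r\downarrow\operatorname{diam}K$. ∎

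## 4. Proof of the theorem

### Coordinates

Identify a coordinate neighbourhood $U\subset\Omega$ with an open subset of $\mathbb R^m$. Put $G=(g_{ij})$ and $J=\sqrt{\det G}$. We always take $U$ so small that $G$ and $G^{-1}$ are bounded and $d$ is bi-Lipschitz equivalent to the Euclidean distance on $U$. Countably many such charts cover $\Omega$.

Since $\operatorname{div}X\,d\mathrm{vol}=\sum_i\partial_i(JX^i)\,dz$, equation (1) says that the Euclidean gradient of $1_E$ in $U$ is
$$D1_E=\sigma\mu,\qquad\sigma=J^{-1}G\nu.\tag{8}$$
Here $\mu$ is still the Riemannian perimeter measure, and $\sigma$ is bounded.

Call the coordinates *centred at $x$* if $x=0$ and $G(0)=I$. Normal coordinates are centred, and any chart can be centred by an affine change. In centred coordinates, the continuity of $G$ gives
$$\frac{d(y,z)}{|y-z|}\to1,\qquad J(z)\to1,\qquad|\sigma(z)-\nu(z)|\to0\qquad\text{as }y,z\to0.\tag{9}$$
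The first limit needs no completeness, since curves from near $0$ that leave a fixed neighbourhood of $0$ have length bounded below.

**Lemma 3.** *Let $x$ lie in a chart $U$, and let $n\in T_xM$ be a $g$-unit vector. The condition*
$$\mu(W_r)>0\ \text{ for }r>0,\qquad\int_{W_r}|\nu-n|\,d\mu=o(\mu(W_r))\ \text{ as }r\to0\tag{10}$$
*does not depend on the gauge at $x$. It holds if and only if $x\in\partial^*E$ and $n(x)=n$.*

*Proof.* Affine changes preserve gauges and condition (10), so we may centre the chart at $x$. By (9), condition (10) is then the same as (5) with $e=n$. If it holds for one gauge, Proposition 2(a) and (c) give
$$\int_{B_r}|\nu-n|\,d\mu=o(r^k),\qquad\mu(B_r)\ge cr^k.$$
These imply (10) for every gauge.

Now take the gauge $d(x,\cdot)$. Then (10) implies (2), by the continuity of $g$ and $X$. Conversely, assume (2) with $n(x)=n$, and choose $X$ with constant components $n$ near $x$. The $\mu$-average of
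$$|\nu-X|_g^2=1+|X|_g^2-2g(\nu,X)$$
over $B(x,r)$ tends to $1+1-2=0$. The Cauchy–Schwarz inequality gives (10). ∎

The lemma has two consequences.

- Proposition 2 applies at every $x\in\partial^*E$, in every chart centred at $x$, with $e=n(x)$.
- We have $\mu(\Omega\setminus\partial^*E)=0$. Indeed, by (T1), condition (10) holds at $\mu$-a.e. $x\in U$ with the gauge $|z-x|$ and $n=\nu(x)$.

### Proof of (i)

Let $A\subset\partial^*E$ be any set. By Proposition 2(c) and (9), $\mu(B(x,r))/(\omega_kr^k)\to1$ at every $x\in A$. So (T2) gives $\mathcal H^k(A)\le\mu(A)$.

For the reverse inequality, fix $\varepsilon>0$. Let $A_j$ be the set of $x\in A$ such that
$$\mu(K)\le(1+\varepsilon)\,\omega_k(\operatorname{diam}K/2)^k\quad\text{whenever }x\in K\text{ and }\operatorname{diam}K<1/j,\tag{11}$$
where diameters are now Riemannian. By Proposition 2(d) and (9), $A_j\uparrow A$.

Given a countable cover of $A_j$ by sets of diameter less than $1/j$, discard those that miss $A_j$ and sum (11) over the rest. Taking the infimum over covers gives $\mu(A_j)\le(1+\varepsilon)\mathcal H^k(A)$. A Borel regular outer measure is continuous along arbitrary increasing sequences of sets. Letting $j\to\infty$ and then $\varepsilon\to0$ therefore gives $\mu(A)\le\mathcal H^k(A)$.

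Thus $\mu$ and $\mathcal H^k$ agree on all subsets of $\partial^*E$. Choose a Borel $\mu$-null set $N\supset\Omega\setminus\partial^*E$. Then $\partial^*E$ is the union of the Borel set $\Omega\setminus N$ and the $\mathcal H^k$-null set $N\cap\partial^*E$. It is therefore measurable, and (i) follows.

### Proof of (ii)

Fix a chart $U$, and write $E$ for $E\cap U\subset\mathbb R^m$. For a signed coordinate vector $w\in\{\pm e_1,\dots,\pm e_m\}$ and an integer $j\ge1$, let $S(w,j)$ be the set of $x\in U$ such that
$$|B_t(x+2mtw)\setminus E|<\tfrac12|B_t|,\qquad|B_{2t}(x-2mtw)\cap E|<\tfrac12|B_t|\qquad\text{for }0<t<1/j.\tag{12}$$

These sets cover $\partial^*E\cap U$. To see this, let $x\in\partial^*E\cap U$. Centre the chart at $x$, apply Proposition 2(b), and undo the affine change. We obtain a half-space $H_x=\{z:(z-x)\cdot a>0\}$, with $|a|=1$, such that
$$|(E\triangle H_x)\cap B_r(x)|=o(r^m).$$
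Choose $w$ with $w\cdot a\ge1/m$. Then $B_t(x+2mtw)$ lies in $H_x$, and $B_{2t}(x-2mtw)$ misses $H_x$. So (12) holds for large $j$.

Now let $x,y\in S(w,j)$ with $|x-y|<1/j$. After exchanging them if necessary, write
$$y-x=4mtw+p,\qquad p\perp w,\quad0\le t<1/j.$$
If $t>|p|$, then $B_t(x+2mtw)\subset B_{2t}(y-2mtw)$. By (12), less than half of the smaller ball lies outside $E$ and less than half lies in $E$, which is impossible. Hence $|(y-x)\cdot w|\le4m|p|$.

Consequently, if $Z\subset U$ is a closed Euclidean ball of diameter less than $1/j$, then $S(w,j)\cap Z$ is the graph of a $4m$-Lipschitz function on a subset of $w^\perp$. Extend this function to $w^\perp$, and compose its graph map with the nearest-point projection onto $Z$. The result is a Lipschitz map $\mathbb R^k\to M$ whose image contains $S(w,j)\cap Z$. Countably many choices of $U,w,j,Z$ cover $\partial^*E$. The finiteness assertions follow from (i).

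### Proof of (iii)

Use normal coordinates at $x$, in which $\Phi_{x,r}(z)=z/r$. The convergence of the sets is Proposition 2(b). By (i), the convergence of the measures is Proposition 2(c).

By (9), the Riemannian and Euclidean Hausdorff measures on $B_r$ agree up to factors tending to $1$ as $r\to0$. So the same limit holds for the Euclidean Hausdorff measure of the chart. This verifies the definition of the approximate tangent space in the chart form used in [KV] as well.

### Proof of (iv)

In normal coordinates at $x\in\Omega$, small Riemannian balls about $x$ are Euclidean balls, and $J(0)=1$. Hence $x\in E^{(t)}$ if and only if
$$\theta(r):=|E\cap B_r|/|B_r|\to t.$$
If $x\in\partial^*E$, then $\theta(r)\to1/2$ by Proposition 2(b).

The set $\Omega\setminus\partial^*E$ is $\mu$-null. Apply (T2) to its subsets on which the upper density of $\mu$ is at least $1/j$, for $j=1,2,\dots$. This shows that $\mu(B(x,r))=o(r^k)$ at $\mathcal H^k$-a.e. $x\in\Omega\setminus\partial^*E$. At such a point, (4) with $P=B_r\setminus E$ and $Q=B_r\cap E$ gives
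$$\theta(r)\big(1-\theta(r)\big)\le Cr^{-k}\mu(B_r)\to0.$$
Since $\theta$ is continuous for $r>0$, it tends either to $0$ or to $1$. Thus $x\in E^{(0)}\cup E^{(1)}$, and the theorem is proved. ∎

## 5. A remark on changing the balls

The independence of the gauge in Lemma 3 uses the density bounds for the perimeter, and it fails for general Radon measures. On $\mathbb R$, take
$$\mu=\sum_{j\ge2}2^{-j^2}\big(\delta_{2^{-j}}+j^{-1}\delta_{-2^{-j}}\big),\qquad\nu(z)=\operatorname{sign}z.$$
The averages of $\nu$ over $[-r,r]$ tend to $1$. In the chart $z\mapsto z+z^2$ on $(-\frac12,\frac12)$, the closed ball of radius $2^{-j}-4^{-j}$ about $0$ contains the atom at $-2^{-j}$ but not the one at $2^{-j}$. The averages over these balls tend to $-1$.

So the pointwise chart invariance stated for arbitrary measures in [KV, Lemma 5.2] needs an additional hypothesis. Lemma 3 justifies the change of balls at reduced boundary points, which is the case the structure theorem requires.

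## References

[A] L. Ambrosio, *Fine properties of sets of finite perimeter in doubling metric measure spaces*, Set-Valued Anal. 10 (2002), 111–128.

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[AGM] L. Ambrosio, R. Ghezzi, V. Magnani, *BV functions and sets of finite perimeter in sub-Riemannian manifolds*, arXiv:1303.6074.

[CC] J. Cheeger, T. H. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. of Math. 144 (1996), 189–237.

[CS] T. Coulhon, L. Saloff-Coste, *Isopérimétrie pour les groupes et les variétés*, Rev. Mat. Iberoamericana 9 (1993), 293–314.

[CSV] E. Cinti, J. Serra, E. Valdinoci, *Quantitative flatness results and BV-estimates for stable nonlocal minimal surfaces*, J. Differential Geom. 112 (2019), 447–504.

[DG] E. De Giorgi, *Nuovi teoremi relativi alle misure (r−1)-dimensionali in uno spazio ad r dimensioni*, Ricerche Mat. 4 (1955), 95–113.

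[DN] G. Del Nin, *Rectifiability of the jump set of locally integrable functions*, arXiv:2001.04675.

[EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[G] G. Gatti, *Divergence-measure fields, functions of bounded variation, and Anzellotti's pairing measure in continuous Riemannian manifolds*, arXiv:2612.04079.

[KV] P. Koltai, K. Völkner, *Structure theory of BV functions and finite perimeter sets on Riemannian manifolds*, arXiv:2607.21031.

[M] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[Mg] V. Magnani, *On a measure-theoretic area formula*, arXiv:1401.2536.

[S] L. Simon, *Lectures on Geometric Measure Theory*, Proc. Centre Math. Anal. 3, Australian National University, 1983.
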